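\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\D{{\mathbb D}}
\newcommand\Precrit{\operatorname{Precrit}}
\newcommand\Crit{\operatorname{Crit}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\area{\operatorname{area}}
\newcommand\wn[1]{\left\|#1\right\|_{1,\infty}}

\begin{document}

\title[The Schwarzian derivative of iterates]{The Schwarzian derivative of iterates: the sharp rate of convergence and the ultralimit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye showed that for a polynomial $f$ of degree $d$, the sequence $S_{f^n}/d^{2n}$ converges to $-2(\partial G_f)^2$ away from the Julia set and the precritical points. We prove convergence on the whole sphere in weak $L^1$, for rational maps as well as polynomials, and find the exact order of the error. We then determine the ultralimit of the associated flat metrics for polynomials, and give a necessary and sufficient condition for it to be independent of the ultrafilter. The condition always holds in degree two and can fail in every higher degree.
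\end{abstract}

\maketitle

\section{Introduction}

The Schwarzian derivative of a rational map $f$ is the meromorphic quadratic differential
$$S_f=\left(\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2\right)dz^2 .$$
Let $f$ be a polynomial of degree $d\ge2$, not conjugate to $z^d$. Let $G_f=\lim d^{-n}\log^+|f^n|$ be its escape-rate function, and let $\Precrit(f)$ be the set of finite critical points of its iterates. Put
$$Q_f=-2\Big(\frac{\partial G_f}{\partial z}\Big)^2dz^2$$
on the basin of infinity $X_o$, and $Q_f=0$ on the filled Julia set $K(f)$. Ye \cite[Theorem 1.1]{Ye} proved that $S_{f^n}/d^{2n}\to Q_f$ locally uniformly on $\C\setminus\overline{\Precrit(f)}$, and deduced $L^{1/2}_{loc}$ convergence on the Fatou set. Okuyama and Vigny \cite[Remark 2.2]{OV} showed that the error is $O(d^{-n})$ on compact subsets of $X_o\setminus\Precrit(f)$. These results give no control across the Julia set $J(f)$, where the poles accumulate. An example shows what to expect there.

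\medskip
{\bf Example 1.} Let $f$ be the Chebyshev polynomial, and put $z=2\cos t$ and $D=d^n$. Then $f^n(z)=2\cos Dt$, $Q_f=\frac12dt^2$, and
$$\frac{S_{f^n}}{d^{2n}}-Q_f=\left(-\frac{3}{2\sin^2Dt}+\frac{3}{2D^2\sin^2t}-\frac1{2D^2}\right)dt^2 .$$
The error has $D-1$ double poles on $J(f)$, so it is not integrable. It does belong to weak $L^1$, and the leading coefficients at these poles add up to a quantity of order $d^{-n}$.

\medskip
{\bf Global convergence.} For a measurable quadratic differential $q$ on $\P^1$, let $|q|$ be its pointwise norm in the metric of the unit sphere, and set
$$\wn q=\sup_{\lambda>0}\ \lambda\cdot\area\{|q|>\lambda\}.$$
A point is \emph{exceptional} for $f$ if its backward orbit is finite. A rational map that is not conjugate to $z^{\pm d}$ either is conjugate to a polynomial or has no exceptional point. In the second case we put $Q_f=0$. Define
$$\kappa=\max\big\{(\deg_xf^\ell)^{1/\ell}:\ f^\ell(x)=x,\ x\text{ not exceptional}\big\}.$$
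Thus $1\le\kappa<d$, and $\kappa=1$ unless $f$ has a non-exceptional superattracting cycle.

\begin{theorem}\label{main}
Let $f$ have degree $d\ge2$ and be either a polynomial not conjugate to $z^d$, or a rational map without exceptional points. Then for all $n\ge1$,
$$\wn{\frac{S_{f^n}}{d^{2n}}-Q_f}\ \asymp\ \begin{cases}d^{-n}&\text{if }\kappa^2<d,\\ n\,d^{-n}&\text{if }\kappa^2=d,\\ (\kappa/d)^{2n}&\text{if }\kappa^2>d.\end{cases}$$
Here $\asymp$ means that the ratio lies between two positive constants depending only on $f$.
\end{theorem}

{\bf Remark.} Nothing is assumed about the critical orbits or about the area of $J(f)$. For $z^2+c$ with $c\neq0$ the rate is $2^{-n}$, except at $c=-1$, where it is $n2^{-n}$. The theorem implies Ye's. It also gives convergence in $L^p(\P^1)$ for every $p<1$, and almost everywhere; see Corollary \ref{cor}.

Superattracting cycles also govern the speed of equidistribution of preimages \cite{DO}. In that problem Hao and Ji \cite{HJ} cut off a logarithmic singularity at one exponentially small radius, at the cost of a factor $n$. We avoid such a factor by choosing the radius separately for each preimage.

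\medskip
{\bf The limit of the metrics.} Let $f$ be a polynomial and let $P_n\subset\C$ be the critical set of $f^n$. The flat metric of $S_{f^n}/d^{2n}$ makes $X_n=\C\setminus P_n$ a complete geodesic space $(X_n,d_n)$. Fix a base point in $X_o\setminus\Precrit(f)$ and a non-principal ultrafilter $\omega$, and let $(X_\omega,d_\omega)$ be the ultralimit. Let $d_o$ be the flat metric of $Q_f$ on $X_o$.

For disconnected $J(f)$, Ye \cite[Theorem 1.2]{Ye} proved that the map sending $z\in X_o\setminus\Precrit(f)$ to the constant sequence extends to an isometric embedding of the completion $(\overline X_o,d_o)$ in $X_\omega$. He showed that a ray is attached at each escaping precritical point, but did not identify the spaces attached along $\overline X_o\setminus X_o$. For connected $J(f)$ he expected that $X_o$ does not embed isometrically. Theorem \ref{main} leads to a full description in all cases.

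Let $P_\omega$ be the set of sequences $p=(p_n)$ with $p_n\in P_n$, modulo equality for $\omega$-almost all $n$. Put
$$v(p,p')=\lim_\omega\frac1{d^n}\log\frac1{|p_n-p_n'|}\in[0,\infty],\qquad N=d^{d+1}.$$

\begin{theorem}\label{structure}
Let $f$ be a polynomial of degree $d\ge2$, not conjugate to $z^d$. The map sending $z\notin\overline{\Precrit(f)}$ to the constant sequence extends to a locally H\"older map $\iota:\C\to X_\omega$, and $d_\omega(\iota(z),\iota(w))$ does not depend on $\omega$.
\begin{enumerate}
\item If $J(f)$ is disconnected, then $Y=\iota(\C)$ is $\overline X_o$. If $J(f)$ is a segment, normalized to be $[-2,2]$, then $Y$ is the plane with the metric $|dz|/\sqrt{2|z^2-4|}$. In all other cases $\iota(K(f))$ is one point, and $Y$ is the half-cylinder $(X_o,d_o)$ with its boundary circle collapsed to that point.
\item The space $X_\omega$ is obtained from $Y$ by attaching a ray $R_p$ at $\iota(\lim_\omega p_n)$ for each $p\in P_\omega$, and gluing $R_p$ to $R_{p'}$ along an initial segment of length $H(p,p')$, where
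$$v(p,p')\le H(p,p')\le N\,v(p,p').$$
For each $p$ there are at most $N$ elements $p'$ with $H(p,p')>0$.
\end{enumerate}
\end{theorem}

The exact value of $H$ is given in (\ref{H}). The disconnected case of (1) rests on Ye's embedding theorem, which we quote. The collapse of $K(f)$ uses a theorem of Smirnov \cite{Sm} and Zdunik \cite{Zd} on biaccessible points.

\medskip
{\bf The role of the ultrafilter.} Ye left open whether $X_\omega$ depends on $\omega$. The answer is determined by the critical orbits.

\begin{theorem}\label{filter}
Let $f$ be a polynomial of degree $d\ge2$, not conjugate to $z^d$. The spaces $X_\omega$ are isometric for all $\omega$ if and only if
\begin{equation}\label{slow}
\lim_{n\to\infty}\frac{\log|f^n(c)-c'|}{d^n}=0\quad\text{for all critical points }c,c'\in J(f).
\end{equation}
This holds if $d=2$, and if $d=3$ and $J(f)$ is disconnected. It fails for some $f$ with connected Julia set in every degree $d\ge3$, and for some $f$ with disconnected Julia set in every degree $d\geq4$.
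\end{theorem}

\section{Basic estimates for quadratic differentials}

In this section we reduce the upper bound in Theorem \ref{main} to counting degrees. Here and in \S3, $f$ is as in Theorem \ref{main}, and $\Crit(f)$ is the set of its non-exceptional critical points, which is not empty. We write $G,Q,J,K$ for $G_f,Q_f,J(f),K(f)$. The letter $C$ denotes constants that may depend on $f$.

We use the following consequence of Sullivan's theorem and the classification of Fatou components \cite{CG}.
\begin{itemize}
\item[(F)] A critical point that is a limit point of an orbit in the Fatou set is periodic.
\end{itemize}
Indeed, such limit points lie in attracting cycles, parabolic cycles or rotation domains.

\subsection{The weak norm}
We have $\wn q\le\int|q|$, and $\wn\cdot$ is subadditive for differentials with disjoint supports. For a function $h\ge0$, put
$$\|h\|_*=\sup_E\ \area(E)^{-1/2}\int_Eh ,$$
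where $E$ runs over sets of positive area. This satisfies the triangle inequality. Chebyshev's inequality and integration of the distribution function give
\begin{equation}\label{equiv}
\wn q^{1/2}\le\big\||q|^{1/2}\big\|_*\le2\wn q^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{triangle}
\Big\|\sum q_j\Big\|_{1,\infty}^{1/2}\le2\sum\wn{q_j}^{1/2}.
\end{equation}

\subsection{A formula for the error}
Let $E=S_f-(d^2-1)Q$. The chain rule $S_{f\circ g}=g^*S_f+S_g$ and the identity $f^*Q=d^2Q$ give
\begin{equation}\label{error}
S_{f^n}-d^{2n}Q=-Q+\sum_{j=0}^{n-1}(f^j)^*E .
\end{equation}
For a polynomial, the coarea formula gives $\int_{0<G<t}|\nabla G|^2=2\pi t$, so $Q$ is locally integrable on $\C$. Near infinity, $Q\sim-dz^2/2z^2$ and $S_f\sim(1-d^2)dz^2/2z^2$. Hence $\wn Q<\infty$, and $E$ has at most a simple pole at infinity.

For $c\in\Crit(f)$, let $\zeta_c$ be a rotation of the sphere sending $c$ to $0$. For a non-constant rational function $R$, let $q_R=(dR/R)^2$ on $\{|R|<1\}$ and $q_R=0$ elsewhere. Simple poles are integrable, so
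\begin{equation}\label{split}
E=E_0+\sum_{c\in\Crit(f)}\frac{1-(\deg_cf)^2}{2}\,q_{\zeta_c},\qquad\int|E_0|<\infty .
\end{equation}
We have $\int|(f^j)^*E_0|=d^j\int|E_0|$ and $(f^j)^*q_{\zeta_c}=q_{\zeta_c\circ f^j}$. It remains to estimate $q_R$.

\subsection{Logarithmic derivatives}
Let $\nu_R(T)$ be the sum of the degrees of $R$ on those components of $\{|R|<e^{-T}\}$ on which the degree exceeds $T$.

\begin{prop}\label{stopping}
There is an absolute constant $C$ such that every non-constant rational function $R$ satisfies
$$\wn{q_R}\le C\sum_{T=0}^\infty\nu_R(T).$$
\end{prop}

\begin{proof}
First let $U$ be a component of $\{|R|<e^{-T}\}$ of degree $k$. Put $u=-T-\log|R|$ on $U$ and $u=0$ elsewhere. Then $u$ is subharmonic away from the zeros of $R$ in $U$. So the negative part of $\Delta u$ has mass $2\pi k$, and the positive part has the same mass. Green's representation on the sphere gives
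$$|\nabla u(z)|\le C\int\frac{d|\Delta u|(w)}{\dist(z,w)}\quad\text{a.e.}$$
Since $\|1/\dist(\cdot,w)\|_*$ is a finite constant, $\||\nabla u|\|_*\le Ck$. By (\ref{equiv}),
\begin{equation}\label{green}
\wn{1_Uq_R}\le Ck^2 .
\end{equation}

Below, zeros $x$ of $R$ are counted with multiplicity. Let $U(x,T)$ be the component of $\{|R|<e^{-T}\}$ containing $x$. Its degree $k(x,T)$ is non-increasing in $T$. Let $T(x)$ be the least integer $T\ge0$ with $k(x,T)\le T$.

Any two of the sets $U(x,T(x))$ are equal or disjoint. Indeed, if those of $x$ and $y$ meet and $T(x)\le T(y)$, then $U(y,T(x))=U(x,T(x))$, which forces $T(y)=T(x)$. Let $\Omega$ be their union. Summing (\ref{green}) over these sets gives
$$\wn{1_\Omega q_R}\le C\sum_xk(x,T(x))\le C\sum_xT(x).$$
A point of modulus $e^{-t}$ has exactly $\#\{x:T(x)\ge t\}$ preimages outside $\Omega$. By change of variables,
$$\int_{\P^1\setminus\Omega}|q_R|=2\pi\int_0^\infty\#\{x:T(x)\ge t\}\,dt=2\pi\sum_xT(x).$$
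Finally, for an integer $T$ we have $T(x)>T$ if and only if $k(x,T)>T$. Hence $\sum_xT(x)=\sum_T\nu_R(T)$.
\end{proof}

\section{Global convergence of $S_{f^n}$}

In this section we prove Theorem \ref{main}. Put
$$\Lambda_n=\sum_{i=0}^nd^{n-i}\kappa^{2i},\qquad\text{so that}\qquad d\Lambda_n\le\Lambda_{n+1}\le C\Lambda_n .$$
The theorem asserts that $\wn{S_{f^n}-d^{2n}Q}\asymp\Lambda_n$.

\subsection{Preimages of small discs}
Fix $c\in\Crit(f)$ and let $D_T=\{|\zeta_c|<e^{-T}\}$. The degree of a component of $f^{-j}(D_T)$ means the degree of $f^j$ on it.

\begin{lemma}\label{pullback}
There are integers $\ell\ge1$ and $b\ge2$, with $b^2<d^\ell$ or $b\le\kappa^\ell$, and a constant $C_0$, with the following property. If $s\geq 0$ is an integer and $T\ge C_0b^s$, then every component of $f^{-\ell s}(D_T)$ is simply connected and has degree at most $T$.

If $c\in J$, then $b^2<d^\ell$ and these components have diameter at most $\exp(-(T-2)b^{-s})$.
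\end{lemma}

The diameter bound is a crude form of \cite[Lemma 3.4]{DPU}.

\begin{proof}
The product of the local degrees of $f$ at all its critical points is at most $N_0=2^{2d-2}$.

First, suppose $c\in J$. An orbit in $J$ meets each critical point at most once, so all iterates have local degree at most $N_0$ on $J$. Put $b=2N_0$ and choose $\ell$ with $b^2<d^\ell$. Cover $J$ by finitely many discs over which each branch of $f^\ell$ has the form $w\mapsto w^k$, $k\le N_0$, in bi-Lipschitz conformal coordinates. This gives $\rho\in(0,1)$ with the following property. If $W$ is a simply connected domain meeting $J$ and $\diam W\le\rho$, then each component of $f^{-\ell}(W)$ is simply connected, meets $J$, has degree at most $N_0$ over $W$, and has diameter at most
$$C(\diam W)^{1/N_0}\le(\diam W)^{1/b}.$$
Since $\diam D_T\le e^{2-T}$, we can apply this $s$ times if $C_0=2+\log(1/\rho)$. The resulting degree is at most $N_0^s\le T$.

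Second, suppose $c\notin J$ is not periodic. By (F), for large $T$ the set $D_T\setminus\{c\}$ contains no critical value of any iterate. Each component of $f^{-j}(D_T)$ is then a disc containing one preimage $x$ of $c$, and its degree is $\deg_xf^j\le N_0$. Take $b=2$, $\ell=3$ and $C_0$ large.

Third, suppose $c$ has period $\ell$. Put $g=f^\ell$ and $b=\deg_cg\le\kappa^\ell$. The $g$-orbit of a critical value $y$ of $g$ stays away from $c$, or lands on $c$, or converges to $c$ without landing. In the last case B\"ottcher's theorem gives $|\zeta_c(g^i(y))|\ge\exp(-Cb^i)$. So for large $C_0$ and $T\ge C_0b^s$, the set $D_T\setminus\{c\}$ contains no critical value of $g^s$. Again each component is a disc containing one preimage $x$ of $c$, and its degree is $\deg_xg^s\le N_0b^s\le T$.
\end{proof}

The next proof adapts the count of inverse branches in \cite{FLM,Ly}.

\begin{prop}\label{key}
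For all $j\ge0$ we have $\wn{q_{\zeta_c\circ f^j}}\le C\Lambda_j$.
\end{prop}

\begin{proof}
Write $\nu=\nu_{\zeta_c\circ f^j}$. We always have $\nu(T)\le d^j$. Suppose $C_0b^s\le T<C_0b^{s+1}$, and put $m=\ell s$. The largest degree of a component of $f^{-j}(D_T)$ is non-decreasing in $j$, so $\nu(T)=0$ if $j\le m$.

Let $j>m$, and let $U$ be a component of $f^{-j}(D_T)$ of degree greater than $T$. Put $U_i=f^{j-i}(U)$. The domain $U_m$ is simply connected of degree at most $T$. Hence some $U_i$ with $m\le i<j$ contains a critical value of $f$, and the first such $U_i$ has the same degree as $U_m$. For each $i$ there are at most $2d-2$ possibilities for this $U_i$. The components of its preimage under $f^{j-i}$ have total degree at most $Td^{j-i}$. Therefore
$$\nu(T)\le(2d-2)\,T\sum_{i\ge m}d^{j-i}=2d\,T\,d^{j-m}.$$
Summing over $T$,
$$\sum_T\nu(T)\le Cd^j+C\sum_{0\le s<j/\ell}b^{2s}d^{j-\ell s}\le C\Lambda_j,$$
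because $b^2<d^\ell$ or $b\le\kappa^\ell$. Now apply Proposition \ref{stopping}.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By (\ref{triangle}), (\ref{split}) and Proposition \ref{key}, $\wn{(f^j)^*E}\le C\Lambda_j$. Since $\Lambda_j\le d^{j-n}\Lambda_n$, formulas (\ref{triangle}) and (\ref{error}) give the upper bound.

For the lower bound, let $x$ be a non-exceptional critical point of $f^n$, of local degree $k$. Near $x$ we have $|S_{f^n}|\sim(k^2-1)/(2\dist(\cdot,x)^2)$, while $Q$ is integrable. As $\lambda\to\infty$, the part of $\{|S_{f^n}|>2\lambda\}$ near $x$ has area asymptotic to $\pi(k^2-1)/4\lambda$, and the part of $\{d^{2n}|Q|>\lambda\}$ near $x$ has area $o(1/\lambda)$. So for every $c\in\Crit(f)$,
$$\wn{S_{f^n}-d^{2n}Q}\ge\frac\pi4\sum_x\big((\deg_xf^n)^2-1\big)\ge\frac{3\pi}4M_{n-1},$$
where $M_j=\sum_{f^j(x)=c}(\deg_xf^j)^2\ge d^j$, the sum being over distinct points. This suffices if $\kappa=1$.

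If $\kappa>1$, take $c$ in a cycle realizing $\kappa$, of period $\ell$. As $c$ is not exceptional, it has a preimage under $f^\ell$ other than itself. Hence $M_{j+\ell}\ge\kappa^{2\ell}M_j+d^j$, and
$$M_j\ge\sum_{s\ge0,\ \ell(s+1)\le j}\kappa^{2\ell s}d^{\,j-\ell(s+1)}.$$
Together with $M_j\ge d^j$ this gives $M_j\ge\Lambda_j/C$.
\end{proof}

\begin{cor}\label{cor}
The error $S_{f^n}/d^{2n}-Q$ is $O(\Lambda_n/d^{2n})$ in $L^p(\P^1)$ for each $0<p<1$. The same bound holds uniformly on compact subsets of the Fatou set that contain no critical point of any iterate. Moreover, the error tends to zero almost everywhere on $\P^1$.
\end{cor}

\begin{proof}
On a space of finite measure, the weak $L^1$ norm dominates the $L^p$ norm for $p<1$. By (F) and B\"ottcher's theorem, critical points of iterates do not accumulate in the Fatou set (see the proof of Lemma \ref{discrete}). So the errors are holomorphic on a fixed neighborhood of a compact set as in the statement, and the sub-mean value inequality gives the uniform bound. Finally, $\sum_n\int|S_{f^n}/d^{2n}-Q|^{1/2}<\infty$.
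\end{proof}

{\bf Remark.} We do not claim that the rates in the corollary are sharp. For a polynomial, on compact subsets of $X_o\setminus\Precrit(f)$ we have $(f^j)'/f^j=O(d^j)$. Since $E=O(z^{-3})dz^2$ at infinity, the $j$th term of (\ref{error}) is $O(d^{2j}/|f^j|)$ for large $j$. Thus $S_{f^n}-d^{2n}Q$ converges there, and the local error $O(d^{-n})$ of \cite{OV} improves to $O(d^{-2n})$.

\section{The geometric limit}

In this section we prove Theorem \ref{structure}. From now on $f$ is a polynomial not conjugate to $z^d$, and diameters, discs $D(z,s)$ and areas in $\C$ are Euclidean. Write the flat metrics of $S_{f^n}/d^{2n}$ and $Q$ as $\tau_n|dz|$ and $\tau|dz|$. Thus $\tau=|\nabla G|/\sqrt2$ on $X_o$ and $\tau=0$ on $K$. Put
$$\epsilon_n=\Lambda_n^{1/2}/d^n,\qquad r_n=e^{-n^2}.$$
The numbers $\epsilon_n$ tend to zero exponentially.

For sequences $x_n,y_n\in X_n$ let $d_\omega(x,y)=\lim_\omega d_n(x_n,y_n)\in[0,\infty]$, and identify sequences at distance zero. Then $X_\omega$ consists of the classes at finite distance from the base point \cite[I.5]{BH}. Limits and inequalities involving such sequences are understood along $\omega$. Near infinity, $\tau_n\to\tau$ locally uniformly and $\tau\sim1/(\sqrt2|z|)$. So every point of $X_\omega$ is represented by a sequence that is bounded in $\C$. We say that $w$ is \emph{between} $x$ and $y$ if $d_\omega(x,y)=d_\omega(x,w)+d_\omega(w,y)$.

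\subsection{Short grids}
Constants in this subsection may depend on a bounded set containing the centers $z,z'$.

\begin{lemma}\label{grid}
There is $\alpha>0$ such that for all $n$, $z$ and $0<s\le1$ there is a connected union of segments $\Gamma_n(z,s)\subset X_n$ with these properties:
\begin{itemize}
\item its total $d_n$-length is at most $C(s^\alpha+\epsilon_n)$;
\item it contains a point $\xi_n(z,s)\in D(z,s/4)$ and a point outside $D(z,2s)$;
\item it meets every connected set of diameter at least $s$ that meets $\overline D(z,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $G$ is subharmonic, and H\"older continuous with some exponent $\alpha$ \cite[VIII.3]{CG}. Caccioppoli's inequality gives $\int_{D(z,3s)}\tau^2\le Cs^{2\alpha}$. On bounded sets, $|\tau_n-\tau|\le C|S_{f^n}/d^{2n}-Q|^{1/2}$. So the Cauchy--Schwarz inequality, Theorem \ref{main} and (\ref{equiv}) give
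\begin{equation}\label{morrey}
\int_{D(z,3s)}\tau_n\le Cs(s^\alpha+\epsilon_n).
\end{equation}
Cut the square of side $4s$ centered at $z$ into $16$ horizontal strips of width $s/4$, and also into $16$ vertical ones. By Fubini's theorem, the interior of each strip is crossed lengthwise by a segment of $d_n$-length at most $C(s^\alpha+\epsilon_n)$ that avoids $P_n$. Let $\Gamma_n(z,s)$ be the union of these segments. A point of $\overline D(z,s)$ lies on this grid or in one of its rectangles, and the rectangles have diameter less than $s$.
\end{proof}

The grids $\Gamma_n(z,s)$ and $\Gamma_n(z',s')$ intersect if $s/2\le s'\le s$ and $|z-z'|\le s/2$. By repeatedly doubling the radii, we get
\begin{equation}\label{chain}
d_n\big(\xi_n(z,s),\xi_n(z',s')\big)\le Cu^\alpha+C\epsilon_n\Big(1+\log\frac{u^2}{ss'}\Big)
\end{equation}
whenever $u=\max(s,s',|z-z'|)\le1$.

For a bounded sequence $z=(z_n)$ and a positive sequence $s=(s_n)$ tending to $0$, let $[z,s]$ be the class of $(\xi_n(z_n,s_n))$. Any other choice of points on the grids gives the same class. Describing points by discs in this way is modeled on the Berkovich line; compare \cite{Luo}.

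\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If $u_n=\max(s_n,s_n',|z_n-z_n'|)\to0$ and $\log(u_n^2/s_ns_n')=O(n^2)$, then $[z,s]=[z',s']$.
\item[(b)] If $s_n\le\dist(z_n,P_n)$, then $[z,s]$ is the class of $(z_n)$.
\item[(c)] If $|x_n-z_n|\le s_n\le|x_n-y_n|$, then $[z,s]$ is between $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{chain}). In (b), $\tau_n$ is subharmonic on $D(z_n,s_n)$, so (\ref{morrey}) gives $\tau_n\le C(s_n^\alpha+\epsilon_n)/s_n$ on $D(z_n,s_n/4)$. In (c), a geodesic from $x_n$ to $y_n$ meets $\Gamma_n(z_n,s_n)$.
\end{proof}

For $z\in\C$, regarded as a constant sequence, define $\iota(z)=[z,r]$, where $r=(r_n)$. By (b), this is the class of the constant sequence when $z\notin\overline{\Precrit(f)}$. By (\ref{chain}), $\iota$ takes values in $X_\omega$ and is locally H\"older. By (a), $[z,s]=\iota(\lim_\omega z_n)$ whenever $s_n\ge r_n$. Combining this with (c), we obtain
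\begin{equation}\label{cut}
\text{if }x_n\to z\text{ and }y_n\to w\ne z,\text{ then }\iota(z)\text{ is between }x\text{ and }y.
\end{equation}

\subsection{The space $Y$}
Put $\delta(z,w)=d_\omega(\iota(z),\iota(w))$.

\begin{prop}\label{base}
The function $\delta$ does not depend on $\omega$, and part (1) of Theorem \ref{structure} holds.
\end{prop}

\begin{proof}
The sum $\sum_n\int|\tau_n-\tau|$ is finite over bounded sets. So $\tau_n\to\tau$ in $L^1_{loc}$ on almost every horizontal or vertical line. For large $n$, the segment joining two distinct points $z,w$ meets both $\Gamma_n(z,r_n)$ and $\Gamma_n(w,r_n)$. Hence, on almost every such line,
\begin{equation}\label{acl}
\delta(z,w)\le\int_z^w\tau\,|dz| .
\end{equation}
In particular $\iota$ is constant on each bounded Fatou component, and therefore on its closure. It follows that $\iota$ is determined by its restriction to $X_o\setminus\Precrit(f)$, whose image is dense in $Y$.

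\smallskip
First, suppose $J$ is disconnected. The set $Y$ is closed, because $\iota$ is continuous and proper. The claim now follows from Ye's embedding theorem, stated in the introduction.

\smallskip
Second, suppose $J$ is connected and is not a segment. Let $\psi$ be the conformal map from $\{|w|>1\}$ onto $X_o$, so that $G(\psi(w))=\log|w|$. Let $\gamma(\theta)$ be its radial limit at $e^{i\theta}$, which exists for almost every $\theta$. Smirnov \cite{Sm} and Zdunik \cite{Zd} proved that, for a connected polynomial Julia set other than a segment, the landing points of two or more external rays form a set of harmonic measure zero. Thus $\gamma$ is injective on a Borel set of full measure.

Fix $z_0\in K$ and put $u=\delta(\cdot,z_0)$. By (\ref{acl}), $u\in W^{1,1}_{loc}(\C)$ and $|\nabla u|\le2\tau$. On $X_o$ we have $\delta\le d_o$. So $U(t,\theta)=u(\psi(e^{t+i\theta}))$ is Lipschitz for $t>0$, and has a Lipschitz boundary function $\beta(\theta)$ at $t=0$. For a smooth function $\varphi$ on $\C$, Stokes' theorem gives
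$$\int_0^{2\pi}\varphi(\psi(e^{t+i\theta}))\,\partial_\theta U(t,\theta)\,d\theta=\int_{G<t}d\varphi\wedge du .$$
Let $t\to0$. The right side is $O(\int_{0<G<t}\tau)$ and tends to zero. On the left, the first factor converges boundedly almost everywhere, and the second converges weak-$*$ in $L^\infty$ to $\beta'$. Hence
$$\int_0^{2\pi}\varphi(\gamma(\theta))\,\beta'(\theta)\,d\theta=0\quad\text{for all }\varphi .$$
So $\gamma_*(\beta'd\theta)=0$. An injective Borel map sends Borel sets to Borel sets, so $\beta'=0$ almost everywhere. Thus $\beta$ is constant. By continuity $u$ is constant on $J$, hence on $K$, and the constant is $u(z_0)=0$.

It follows that for $z,w\in X_o$,
$$\delta(z,w)\le\min\Big\{d_o(z,w),\ \frac{G(z)+G(w)}{\sqrt2}\Big\}.$$
For small $t>0$ we have $\tau_n/\tau\to1$ uniformly on $\{t\le G\le1/t\}$. A path from $z$ to $w$ either stays in this region, or has $d_o$-length at least $(G(z)+G(w)-2t)/\sqrt2$ inside it. Letting $t\to0$ shows that equality holds.

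\smallskip
Third, suppose $J=[-2,2]$. Then $f$ is real, $P_n\subset J$, and $Q=-dz^2/(2(z^2-4))$. A primitive $\Phi$ of $\sqrt Q$ maps the upper half-plane $\mathbb H$ conformally onto a half-strip. Let $z,w\in\mathbb H$. Since $\tau_n$ is symmetric, paths can be folded into $\overline{\mathbb H}$, so $d_n(z,w)$ is the infimum of the lengths of paths in $\mathbb H$.

Near the arc $\Phi^{-1}([\Phi(z),\Phi(w)])$, suitable primitives of $\sqrt{S_{f^n}}/d^n$ converge uniformly to $\Phi$. So for large $n$ the points $z,w$ are joined in $\mathbb H$ by a straight arc of $S_{f^n}$, with $d_n$-length tending to $|\Phi(z)-\Phi(w)|$. A geodesic arc of a holomorphic quadratic differential in a simply connected domain minimizes length in that domain \cite[\S16]{St}. Hence $\delta(z,w)=|\Phi(z)-\Phi(w)|$. By continuity and symmetry, $\delta$ is the asserted metric on both closed half-planes.

If $z,w$ lie in opposite half-planes, every $d_n$-geodesic between them crosses the real axis. By (\ref{cut}), $\delta(z,w)$ is the minimum of $\delta(z,x)+\delta(x,w)$ over real $x$, as required.
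\end{proof}

\subsection{Clusters of critical points}
Let $L\ge2$ be a Lipschitz constant for $f$ on a disc containing the $1$-neighborhood of the bounded set $K\cup\Precrit(f)$.

\begin{lemma}\label{discrete}
The set of accumulation points of $\Precrit(f)$ is $J$.
\end{lemma}

\begin{proof}
The backward orbit of a non-exceptional point accumulates on all of $J$. Suppose distinct points $q_k$ tend to $z\notin J$, with $f^{j_k}(q_k)=c$ critical. Then $j_k\to\infty$, and $f^{j_k}(z)\to c$ by equicontinuity. By (F), $c$ is periodic. By B\"ottcher's theorem, its cycle has a neighborhood in which only the points of the cycle are ever mapped to $c$. Some $f^m(z)$ lies in this neighborhood. So $f^m(q_k)$ belongs to the cycle for all large $k$, which is impossible.
\end{proof}

The next lemma is due to Przytycki \cite[Lemma 1]{Pr}. We recall the proof.

\begin{lemma}\label{return}
There is $C_1$ such that $|f^j(c)-c|\ge e^{-C_1j}$ for all critical points $c\in J$ and $j\ge1$. Moreover, for $y\in J$ and $n\ge1$, at most $d-1$ indices $0\le i<n$ satisfy $\dist(f^i(y),\Crit(f))\le e^{-C_1n}$.
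\end{lemma}

\begin{proof}
Let $\rho=1/(AL^j)$ with $A$ large. Since $f'(c)=0$, we have $|f^j(z)-f^j(c)|\le CL^j\rho^2\le\rho/2$ on $D(c,\rho)$. As $c\in J$, this disc is not mapped into itself, so $|f^j(c)-c|\ge\rho/2$.

If $f^i(y)$ and $f^{i+j}(y)$ are both within $\eta$ of $c$, where $L^j\eta\le 1$, then $|f^j(c)-c|\le(L^j+1)\eta$. For large $C_1$, each critical point in $J$ therefore accounts for at most one index, and the other critical points account for none.
\end{proof}

\begin{lemma}\label{cluster}
The following hold for all large $n$.
\begin{enumerate}
\item[(a)] If $y\in J$, then on $D(y,2\sqrt{r_n})$ the map $f^n$ is at most $N$-to-one and has at most $N$ critical points, counted with multiplicity.
\item[(b)] Let $p,p'\in P_n$ with $0<|p-p'|\le r_n$. Then $p$ or $p'$ lies in $J$, and there are $c\in\Crit(f)\cap J$ and $q\in P_n\cap J$ with
$$|p-p'|^C\le|q-c|\le|p-p'|^{1/2}.$$
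\end{enumerate}
\end{lemma}

\begin{proof}
There is $A\geq 1$ such that
\begin{equation}\label{local}
\eta:=\dist(\{z,z'\},\Crit(f))>A|z-z'|\ \Longrightarrow\ |f(z)-f(z')|\ge A^{-1}\eta^{d-1}|z-z'| .
\end{equation}
Indeed, factoring $f'$ shows that $|f'(w)/f'(z)-1|\le1/2$ on the segment from $z$ to $z'$.

(a) The image of the disc under $f^i$, $i<n$, has diameter at most $4L^n\sqrt{r_n}$. By Lemma \ref{return} and (\ref{local}), $f$ is injective on this image, except for at most $d-1$ indices $i$. So each $f^j$, $j\le n$, is at most $d^{d-1}$-to-one on the disc. Hence $(f^n)'=\prod f'\circ f^i$ has at most $(d-1)^2d^{d-1}\le N$ zeros there.

(b) Let $t_i=|f^i(p)-f^i(p')|$, and let $\eta_i$ be the distance from $\{f^i(p),f^i(p')\}$ to $\Crit(f)$. Let $m$ be the first index with $\eta_m\le At_m$. Then $m<n$, and both $f^m(p)$ and $f^m(p')$ belong to $P_n$. Also $0<t_i\le L^nt_0$ for $i\le m$, the positivity coming from (\ref{local}). One of these two points, call it $q$, satisfies
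$$t_m/2\le|q-c|\le(A+1)t_m\le t_0^{1/2}$$
for some critical point $c$. By Lemma \ref{discrete}, $c\in J$ when $n$ is large.

For some $j<n$ the point $f^j(q)$ is critical. It is within $L^n\sqrt{r_n}$ of $f^j(c)\in J$, so it lies in $J$ when $n$ is large. Hence $q\in J$, and $p$ or $p'$ lies in $J$.

By Lemma \ref{return} and (\ref{local}), $t_{i+1}\ge e^{-Cn}t_i$ for all but at most $d-1$ indices $i<m$, and $t_{i+1}\ge t_i^d$ for the others. Since $\log(1/t_0)\ge n^2$,
$$\log(1/t_m)\le d^{d-1}\big(\log(1/t_0)+Cn^2\big)\le C\log(1/t_0).$$
This gives the lower bound on $|q-c|$.
\end{proof}

\subsection{The attached trees}

\begin{proof}[\bf Proof of Theorem \ref{structure}]
By Proposition \ref{base}, only part (2) remains. The letters (a), (b), (c) refer to Lemma \ref{rules}.

\smallskip
\emph{The rays.} Let $p\in P_\omega$ and $z=\lim_\omega p_n$, so that $[p,r]=\iota(z)$. Put
$$R_p=\{[p,s]:\ 0<s_n\le r_n\}\cap X_\omega ,$$
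and call $d_\omega([p,s],\iota(z))$ the \emph{height} of $[p,s]$. Represent $[p,r]$ by grid points outside $D(p_n,2r_n)$. Then (c) shows that $[p,s']$ is between $[p,s]$ and $\iota(z)$ whenever $s\le s'\le r$. So the height embeds $R_p$ isometrically in $[0,\infty)$.

This embedding is onto. Indeed, for fixed $n$ the distances from $\xi_n(p_n,r_n)$ to $\xi_n(p_n,2^{-i}r_n)$ tend to infinity with $i$, because $X_n$ is complete and locally compact. By (\ref{chain}), their increments are $O(r_n^\alpha+\epsilon_n)$.

\smallskip
\emph{The rays cover $X_\omega\setminus Y$.} Let $x=(x_n)\in X_\omega$. Let $p_n\in P_n$ be nearest to $x_n$, at distance $s_n$. If $s\ge r$, then $x=[x,r]\in Y$ by (b). Otherwise $x=[x,s]=[p,s]\in R_p$ by (b) and (a).

\smallskip
\emph{Distances.} Let $x=[p,s]\in R_p$ and $x'=[p',s']\in R_{p'}$ have heights $h$ and $h'$, where $p\ne p'$. Put $z'=\lim_\omega p'_n$ and $t_n=|p_n-p_n'|$. Define $H(p,p')$ to be the height of $[p,t]$ if $t<r$, and $0$ otherwise.

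By (\ref{cut}), $d_\omega(x,\iota(w))=h+\delta(z,w)$ for all $w$. Likewise $d_\omega(x,x')=h+\delta(z,z')+h'$ if $z\ne z'$.

Suppose $z=z'$, and let $u=\max(s,s',t)$. By (a), $[p,u]=[p',u]$. This point is between $x$ and $x'$. That is trivial if $u=s$ or $u=s'$. If $u=t$, then $\xi_n(p_n,s_n)$ and $\xi_n(p'_n,s'_n)$ are at least $t_n/2$ apart, and (c) applies to $[p,t/2]=[p,t]$. The distance from $[p,u]$ to $\iota(z)$ is $\min(h,h',H(p,p'))$. Hence
$$d_\omega(x,x')=h+h'-2\min\big(h,h',H(p,p')\big).$$
These are exactly the distances in the glued space.

\smallskip
\emph{The value of $H$.} If $t\ge r$, then $v(p,p')=H(p,p')=0$. Suppose $t<r$. By Lemma \ref{cluster}, $D(p_n,\sqrt{r_n})$ contains at most $N$ zeros of $(f^n)'$. This proves the last assertion of the theorem. Let $k_n(s)-1$ be the number of zeros in $D(p_n,s)$, with multiplicity. We claim that
\begin{equation}\label{H}
H(p,p')=\lim_\omega\frac1{d^n}\int_{t_n}^{r_n}\sqrt{\frac{k_n(s)^2-1}2}\ \frac{ds}s .
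\end{equation}
Since $2\le k_n(s)\le N+1$, this gives $v\le H\le Nv$.

With $q$ running over the zeros of $(f^n)'$, we have
$$S_{f^n}=-\left(\sum_q\frac1{(w-q)^2}+\frac12\Big(\sum_q\frac1{w-q}\Big)^2\right)dw^2 .$$
Call $s\in[t_n,r_n]$ \emph{regular} if no $q$ satisfies $s/n<|q-p_n|<ns$. The regular radii form at most $N+1$ intervals, and their complement has logarithmic length at most $2N\log n$.

Let $|w-p_n|=s$ be regular. The ratio $(w-p_n)/(w-q)$ is $1+O(1/n)$ for $q\in D(p_n,s)$. It is $O(1/n)$ for the other $q\in D(p_n,\sqrt{r_n})$, and $O(\sqrt{r_n})$ for the fewer than $d^n$ remaining zeros. So, uniformly,
$$\tau_n(w)=\frac{1+o(1)}{d^n\,s}\sqrt{\frac{k_n(s)^2-1}2}.$$
A path from $\xi_n(p_n,t_n)$ to a point outside $D(p_n,2r_n)$ crosses all the regular annuli. This gives the lower bound in (\ref{H}).

For the upper bound, cross each regular annulus radially. By (b) and (a), an endpoint of radius $s$ of such a segment represents $[p,s]$. By (a), the two ends of each gap of non-regular radii give the same point. This proves (\ref{H}).
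\end{proof}

\section{Dependence on the ultrafilter}

In this section we prove Theorem \ref{filter}. Call $\omega$ \emph{branching} if $0<v(p,p')<\infty$ for some $p,p'\in P_\omega$.

\subsection{The criterion}

\begin{lemma}\label{model}
All non-branching ultrafilters give isometric spaces, and no branching ultrafilter gives a space isometric to these.
\end{lemma}

\begin{proof}
Let $\omega$ be non-branching. Then $X_\omega$ is $Y$ with rays attached, and each ray comes from at most $N$ elements of $P_\omega$. We count the $p\in P_\omega$ with a given limit $z$, using Lemma \ref{discrete}. There is one if $z\in\Precrit(f)\setminus J$, and none if $z\notin\Precrit(f)\cup J$. If $z\in J$, we can choose $s_n\to0$ with $\#(P_n\cap D(z,s_n))\to\infty$. An ultraproduct of finite sets whose sizes tend to infinity has the cardinality of the continuum, so there are exactly continuum many such $p$. These counts, like $\delta$, do not depend on $\omega$.

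For any $\omega$, the subset $Y$ is the closure of the set of points having a neighborhood homeomorphic to a disc. Indeed, the points of $\iota(X_o\setminus\Precrit(f))$ have such neighborhoods, while points outside $Y$ have neighborhoods that are trees. So isometries preserve $Y$. By Theorem \ref{structure}, $X_\omega\setminus Y$ contains a tripod if and only if $\omega$ is branching.
\end{proof}

\begin{lemma}\label{nonbranching}
A non-branching ultrafilter always exists.
\end{lemma}

\begin{proof}
For large $m$, let $B_m$ be the set of numbers $\log_d\log(1/|q-c|)$, where $c\in\Crit(f)\cap J$, $q\in P_m$ and $0<|q-c|\le\sqrt{r_m}$. By Lemma \ref{cluster}(a), $\#B_m\le dN$. So there are integers $n(m)\in[m/2,m]$ with $\dist(n(m),B_m)\to\infty$. Let $\omega$ contain the set of these integers.

Suppose $0<v(p,p')<\infty$. Then $\log(1/|p_n-p_n'|)\asymp d^n$ for infinitely many $n=n(m)$. Since $P_n\subset P_m$ and $d^n/m^2\to\infty$, Lemma \ref{cluster}(b) applies at level $m$. It gives an element of $B_m$ at bounded distance from $n(m)$, a contradiction.
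\end{proof}

\begin{lemma}\label{branching}
A branching ultrafilter exists if and only if (\ref{slow}) fails.
\end{lemma}

\begin{proof}
Suppose $\omega$ is branching. By Lemma \ref{cluster}(b), there are $\epsilon>0$ and critical points $c,c'\in J$ with the following property. For infinitely many $n$ there are $q_n$ and $j_n<n$ with
$$0<|q_n-c|\le e^{-\epsilon d^n},\qquad f^{j_n}(q_n)=c' .$$
Then $j_n\to\infty$ and $|f^{j_n}(c)-c'|\le L^ne^{-\epsilon d^n}$. So (\ref{slow}) fails.

Conversely, suppose (\ref{slow}) fails. As $J$ is bounded, there are $\epsilon>0$ and critical points $c,c'\in J$ with $|f^j(c)-c'|\le e^{-\epsilon d^j}$ for infinitely many $j$. Since $c'$ is not periodic, $f^j(c)=c'$ for at most one $j$. For the other large $j$ in this set, write $|\zeta_{c'}(f^j(c))|=e^{-2T}$, so that $T\ge\epsilon d^j/3$. Let $U$ be the component of $\{|\zeta_{c'}\circ f^j|<e^{-T}\}$ containing $c$. It is simply connected, because $f$ is a polynomial.

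Apply Lemma \ref{pullback} at $c'$ with $s=\lceil j/\ell\rceil$. This is allowed for large $j$, since $b^s\le Cd^{j/2}$. The domain $U$ is the image under $f^{\ell s-j}$ of one of the components in that lemma. Hence $\diam U\le C\exp(-(T-2)b^{-s})<r_j$. By Lemma \ref{cluster}(a), $f^j$ has degree at most $N$ on $U$.

Let $\varphi:\D\to U$ be conformal with $\varphi(0)=c$. Then $e^T\zeta_{c'}\circ f^j\circ\varphi$ is a Blaschke product of degree at most $N$, of modulus $e^{-T}$ at $0$. So it has a zero $w$ with $0<|w|\le e^{-T/N}$. The point $q=\varphi(w)\ne c$ belongs to $P_{j+1}$. By the Schwarz lemma,
$$\log(1/|q-c|)\ge T/N\ge\epsilon'd^{j+1},\qquad\epsilon'=\epsilon/(3dN).$$
Let $n\ge j+1$ be the largest integer with $\log(1/|q-c|)\ge\epsilon'd^n$. Then $q,c\in P_n$ and
$$\epsilon'\le d^{-n}\log(1/|q-c|)<d\epsilon' .$$
Infinitely many $n$ arise in this way, and any non-principal ultrafilter containing the set of them is branching.
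\end{proof}

\subsection{Examples}

\begin{prop}\label{examples}
Condition (\ref{slow}) fails for some polynomial with connected Julia set in each degree $d\ge3$, and for some polynomial with disconnected Julia set in each degree $d\ge4$.
\end{prop}

\begin{proof}
Consider $f_t=tF$ with $|t|>2$, where
$$F(z)=z(1-z)^{d-1}\quad(d\ge3)\qquad\text{or}\qquad F(z)=z(1-z)^2(1-z/B)^{d-3}\quad(d\ge4),$$
and $B>1$ is large. The origin is a repelling fixed point with multiplier $t$. The critical point $1$ is mapped to $0$, so it lies in $J(f_t)$ and is not periodic. Let $c$ be a critical point at which $F$ attains its maximum on $[0,1]$. The functions $c_n(t)=f_t^n(c)$, $n\ge1$, are non-constant polynomials, and $c_1(t)=1$ at $t=1/F(c)\ge4$.

We claim that if $c_n(t_1)=1$ and $|t_1|>2$, then every neighborhood $V$ of $t_1$ contains a solution of $c_j(t)=1$ for some $j>n$.

The first non-zero Taylor coefficient of $c_{n+1+i}$ at $t_1$ is $t_1^i$ times that of $c_{n+1}$. So the $c_j$ are not uniformly bounded on any neighborhood of $t_1$. Suppose the claim is false. Choose $w_1$ with $F(w_1)=1/t_1$; then $w_1\ne1$. For $w$ near $w_1$, the parameter $t=1/F(w)$ lies in $V$ and $f_t(w)=1$. So the functions
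$$w\longmapsto\frac{c_j(1/F(w))-1}{w-1},\qquad j>n,$$
omit $0$ and $1$, and they all take the same value at $w_1$. By Montel's theorem they are uniformly bounded near $w_1$. As $1/F$ is an open map, this is a contradiction.

By the claim, there are nested closed discs $V_k\subset\{|t|>2\}$ and integers $n_k\to\infty$ such that $|c_{n_k}-1|\le\exp(-d^{n_k})$ on $V_k$. Let $t\in\bigcap V_k$. The orbit of $c$ accumulates at $1$, so $c\in J(f_t)$ by (F). Thus (\ref{slow}) fails.

In the first family the only critical points are $c$ and $1$, so $J(f_t)$ is connected. In the second family, $F$ attains its maximum on $[1,B]$ at a critical point, with value at least $F(B/2)\ge2B$. Since $|f_t(z)|\ge2|z|$ for $|z|\ge2B$, this critical point escapes, and $J(f_t)$ is disconnected.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{filter}]
The equivalence follows from Lemmas \ref{model}, \ref{nonbranching} and \ref{branching}. If $d=2$, or if $d=3$ and $J$ is disconnected, then $J$ contains at most one critical point, and (\ref{slow}) holds by Lemma \ref{return}. The examples are given by Proposition \ref{examples}.
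\end{proof}

\end{document}
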